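\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\artanh}{\mathop{\rm artanh}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bN}{\mathbf N}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bl}{\boldsymbol\ell}
\begin{document}
\title{Anomalous Hall Effect in Weakly Tilted Weyl Metals:\\
Gaussian Disorder of Arbitrary Range and Dilute Impurities of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the anomalous Hall effect (AHE) of a type-I Weyl metal to first order in the tilt, for two classes of isotropic disorder. For weak Gaussian disorder with an arbitrary correlator, we sum all contributions of order $\tau^0$, including the crossed diagrams, into one explicit formula. The crossed diagrams always oppose the noncrossing ones, and the sign of the total depends on the range of the disorder. We prove that white noise gives the smallest Hall conductivity among all correlators that decrease with momentum transfer. Weakly screened Coulomb disorder gives the opposite sign to white noise. For dilute spherical impurities of arbitrary strength and size, we show that the Hall resistivity is determined by the phase shifts of the untilted cone and their derivatives with respect to the size of the impurity. This gives the skew scattering from a Coulomb center to all orders in its charge.
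\end{abstract}

\maketitle

\section{I. Introduction}

The theory of the anomalous Hall effect (AHE) goes back to Karplus and Luttinger~\cite{KL}, whose intrinsic contribution depends on the band structure alone. Impurities add the skew scattering~\cite{Smit} and side jump~\cite{Berger} contributions. For weak Gaussian disorder all three are independent of the scattering time $\tau$~\cite{Sinitsyn}. Ado {\it et al.} showed that two types of diagrams with crossed impurity lines, called $X$ and $\Psi$, enter at the same order~\cite{Ado15}. These diagrams have recently been recovered from a kinetic equation as well~\cite{Wang26}. Although the strength of the disorder cancels at this order, the shape of its correlator does not, as was shown for two-dimensional massive Dirac fermions~\cite{Ado17}.

In an untilted Weyl metal with linear dispersion, the AHE is fixed by the separation of the nodes~\cite{Burkov}. A tilt breaks the time reversal symmetry of each node and adds a term that depends on doping~\cite{Steiner} and on disorder~\cite{Papaj}. Zhang, Wang and Chen summed the noncrossing diagrams for white noise at any type-I tilt and separated the three mechanisms~\cite{ZWC}. They also obtained the skew scattering from weak point impurities in the third Born order. Zhang and Chen then added the crossed diagrams for white noise, to first order in the tilt~\cite{ZC}. For a different two-node model, Messica, Gutman and Ostrovsky treated strong pointlike impurities in terms of two scattering phases, which they computed numerically~\cite{Messica}.

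These results on the extrinsic AHE all concern disorder whose range is much shorter than the Fermi wavelength. In a Weyl metal with a small Fermi surface, however, charged impurities are weakly screened and need not be weak scatterers. The matrix scheme of Ref.~\cite{ZWC} does not cover this situation, since it needs vertices that are independent of momentum.

In this work we remove the restriction on the range, to first order in the tilt. We obtain two main results.

The first, Eq.~(\ref{main1}), is the complete Hall conductivity of order $\tau^0$ for any isotropic Gaussian correlator. It implies a sharp lower bound for decreasing correlators and a sign reversal as the range grows. Its white-noise limit agrees with the noncrossing diagrams of Ref.~\cite{ZWC} and the $X$ diagram of Ref.~\cite{ZC}. It differs from Ref.~\cite{ZC} in the $\Psi$ diagram, which we therefore compute in two ways.

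The second, Eq.~(\ref{main2}), is the Hall resistivity of dilute impurities with an arbitrary spherical potential. It includes all partial waves and all orders of the Born series. It involves only the phase shifts of the untilted cone, so it is explicit for the Coulomb potential.

The paper is arranged as follows. In Sec.~II we transfer the tilt from the band structure to the impurity vertex. In Sec.~III we treat Gaussian disorder, and in Sec.~IV dilute impurities. Section~V discusses the scope of the results and Sec.~VI summarizes them. The longer calculations are in the Appendix.

\section{II. Model and removal of the tilt}

We use the two-node model of Ref.~\cite{ZWC},
\begin{equation}
H_\chi=\chi v\,\bs\cdot\bk+\bu_\chi\cdot\bk+V(\mathbf r),\qquad
\chi=\pm1,\qquad \bu_+=-\bu_-=\bu=u\hat{\mathbf z},
\end{equation}
at zero temperature and Fermi energy $\epsilon_F=vk_F>0$. As in Refs.~\cite{ZWC,ZC}, the scalar potential $V$ does not couple the nodes. Its statistics is isotropic, so inversion maps one node onto the other and both have the same conductivity. We calculate for $\chi=1$ and double the result. We set $\hbar=1$, and in derivations also $v=k_F=1$. The density of states of one untilted node is then $N_F=1/2\pi^2$.

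Let $\sigma_H$ be the Hall conductivity $\sigma_{xy}$ of the two nodes, without the constant fixed by their separation. Its natural unit is
\begin{equation}
\sigma_0=\frac{e^2\epsilon_Fu}{\pi^2v^2}.
\end{equation}
The Kubo-Streda formula~\cite{Streda} gives $\sigma_H=\sigma^{\rm I}+\sigma^{\rm II}$. At weak disorder the Fermi sea term keeps its clean value, $\sigma^{\rm II}=-\sigma_0/6$ to first order in $u$~\cite{Steiner,ZWC}. The Fermi surface term of one node is the antisymmetric part of
\begin{equation}\label{kubo}
\sigma^{\rm I}_{\mu\nu}=\frac{e^2}{2\pi}\,\overline{\Tr[j_\mu G^Rj_\nu G^A]},
\qquad j_\mu=\sigma_\mu+u_\mu ,
\end{equation}
where the trace is taken per unit volume and the bar denotes the disorder average.

We remove the tilt by a Lorentz boost of the spinor. This device is known for tilted cones in external fields~\cite{Goerbig,Rostamzadeh}, and a related field transformation has been used in renormalization group studies of disorder~\cite{Sikkenk}. Let $B=e^{-\vartheta\sigma_z/2}$ with $\tanh\vartheta=u$. Then
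\begin{equation}
B\sigma_{x,y}B=\sigma_{x,y},\qquad
B(\sigma_z+u)B=\frac{\sigma_z}{\cosh\vartheta},\qquad
B^2=(1-u\sigma_z)\cosh\vartheta .
\end{equation}
Hence $G^{R/A}=BG'^{R/A}B$ for every realization of the disorder, with
\begin{equation}
G'^{-1}=(\epsilon_F-V)(1-u\sigma_z)\cosh\vartheta
-\sigma_xk_x-\sigma_yk_y-\frac{\sigma_zk_z}{\cosh\vartheta}.
\end{equation}
Since $B^2$ is positive, the retarded and advanced prescriptions are preserved. The term $\epsilon_Fu\sigma_z\cosh\vartheta$ shifts $k_z$ by a constant and can be gauged away. To first order in $u$, Eq.~(\ref{kubo}) is therefore the response of
\begin{equation}\label{Hprime}
H'=\bs\cdot\bk+V(\mathbf r)\,U,\qquad U=1-\bu\cdot\bs,
\end{equation}
with current vertices $\sigma_\mu$. The Fermi surface is now the unit sphere, and the tilt appears only at the impurity vertices. Because $\sigma_H$ is odd in $u$, the neglected terms are of order $u^3$.

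We write $\bn=\bk/k$ and $P=(1+\bs\cdot\bn)/2$ for the projector on the upper band. Angular brackets denote averages over directions.

\section{III. Anomalous Hall conductivity for Gaussian disorder of arbitrary range}

Let $W\ge0$ be the Fourier transform of $\overline{V(\mathbf r)V(0)}$. Only momentum transfers $q\le2k_F$ will enter, so we regard $W$ as a bounded function of
\begin{equation}
x=q^2/4k_F^2\in[0,1].
\end{equation}
We take the limit of weak disorder at a fixed shape of $W$. The Hall conductivity is then the sum of the ladder, $X$ and $\Psi$ diagrams~\cite{Ado15,Ado17}. The result will involve the moments
\begin{equation}\label{ZA}
Z=\int_0^1dx\,x(1-x)W(x),\qquad
A=\frac1{2Z}\int_0^1dx\,xW(x).
\end{equation}

\subsection{A. Noncrossing diagrams}

Each rung $G^R\otimes G^A$ of the ladder has a part of order $\tau$, projected on the upper band, and a remainder of order $\tau^0$. The ladder of projected rungs is symmetric in $\mu\nu$, because its kernel $W\Tr[PUP'U]$ is symmetric in the two momenta. The Hall term thus contains one unprojected rung between two dressed vertices $\Gamma_\mu$~\cite{Ado17}.

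For a function $\varphi$ on the Fermi surface, define the Hermitian matrix
\begin{equation}
R[\varphi](\bk)=2\pi\int\frac{d^3k'}{(2\pi)^3}\,
\delta(\epsilon_F-\epsilon_{\bk'})\,W\,UP'U\,\varphi(\bk').
\end{equation}
The anti-Hermitian part of the retarded self-energy is $-iR[1]/2$. The dressed vertex is $\Gamma_\mu=j_\mu+R[\ell_\mu]$, where the vector mean free path $\bl$ is defined by
$G^A\Gamma_\mu G^R\simeq2\pi\delta(\epsilon_F-\epsilon_\bk)P\ell_\mu$.
It is useful to combine the vertex and the self-energy into
\begin{equation}\label{dvec}
\tilde\Gamma_\mu=j_\mu+R[\ell_\mu]-\ell_\mu R[1]\equiv d^0_\mu+\mathbf d_\mu\cdot\bs .
\end{equation}
The condition $\Tr[P\tilde\Gamma_\mu]=0$ is the Boltzmann equation for $\bl$.

Near the Fermi surface, with $Q=1-P$ and $g$ the scalar propagator of the upper band,
\begin{equation}
G=Pg+\frac{Q+gP\Sigma Q+gQ\Sigma P}{2k}+\dots
\end{equation}
In $\Tr[\Gamma_xG^R\Gamma_yG^A]$ we collect the terms with one factor $1/2k$. The principal value parts of $g^{R/A}$ and the Hermitian part of $\Sigma$ give terms symmetric in $x,y$. So does the term with two lower-band propagators. In the remaining terms we put $g^{R/A}\to\mp i\pi\delta$ and $g^Rg^A\Gamma^{++}_\mu\to2\pi\delta\,\ell_\mu$, with $\delta=\delta(\epsilon_F-\epsilon_\bk)$ and $\pm$ labeling the bands. They add up to
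\begin{equation}
\frac{i\pi\delta}{2k}\big(\tilde\Gamma_x^{+-}\tilde\Gamma_y^{-+}-\tilde\Gamma_x^{-+}\tilde\Gamma_y^{+-}\big)
=\frac{i\pi\delta}{2k}\Tr P[\tilde\Gamma_x,\tilde\Gamma_y].
\end{equation}
The noncrossing contribution of one node is therefore
\begin{equation}\label{nc}
\sigma^{\rm nc}_{xy}=-e^2\int\frac{d^3k}{(2\pi)^3}\,
\frac{\delta(\epsilon_F-\epsilon_\bk)}{2k}\;\bn\cdot(\mathbf d_x\times\mathbf d_y).
\end{equation}
This holds for $H'$, and also for the original tilted Hamiltonian with $U=1$.

We evaluate Eq.~(\ref{nc}) for $H'$. Put $w=2\pi N_FW$, $\xi=\bn\cdot\bn'=1-2x$ and $s_m=\langle w\,\xi^m(1-\xi^2)\rangle$. To first order,
\begin{equation}
UP'U=\tfrac12\big[1-2\bu\cdot\bn'+(\bn'-2\bu)\cdot\bs\big],
\end{equation}
so the Boltzmann equation reads
\begin{equation}\label{boltz}
n_\mu=\tfrac12\big\langle w\,[1+\xi-2\bu\cdot(\bn+\bn')]\,
[\ell_\mu(\bn)-\ell_\mu(\bn')]\big\rangle_{\bn'} .
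\end{equation}
At $u=0$ the collision operator has eigenvalue $s_0/2$ on the first spherical harmonics and $3(s_0+s_1)/4$ on the second. The transport time is thus $\tau=2/s_0=1/(4\pi N_FZ)$. Acting on $\tau n_\mu$, the term linear in $u$ gives $-3Y_\mu$, where $Y_\mu=(\bu\cdot\bn)n_\mu-u_\mu/3$. Hence
\begin{equation}
\ell_\mu=\tau n_\mu+\frac{4Y_\mu}{s_0+s_1}.
\end{equation}

Equation~(\ref{dvec}) gives
$\mathbf d_\mu=\mathbf e_\mu+\frac12\langle w(\bn'-2\bu)[\ell_\mu(\bn')-\ell_\mu(\bn)]\rangle_{\bn'}$,
where $\mathbf e_\mu$ is a Cartesian unit vector. Only the components perpendicular to $\bn$ matter. Up to vectors along $\bn$, the average over the azimuth of $\bn'$ gives
\begin{equation}
\langle w\,\bn'n'_\mu\rangle=\frac{s_0}2\mathbf e_\mu,\qquad
\langle w\,\bn'Y_\mu(\bn')\rangle=\frac{s_1}2\big[n_\mu\bu+(\bu\cdot\bn)\mathbf e_\mu\big].
\end{equation}
Since $\tau\langle w(1-\xi)\rangle=2A$, we find, with $\beta=s_1/(s_0+s_1)$,
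\begin{equation}\label{dsol}
\mathbf d_\mu=\tfrac32\mathbf e_\mu+(2A+\beta)\,n_\mu\bu+\beta(\bu\cdot\bn)\,\mathbf e_\mu .
\end{equation}
It follows that
\begin{equation}
\langle\bn\cdot(\mathbf d_x\times\mathbf d_y)\rangle
=-\tfrac32u\big\langle(2A+\beta)(n_x^2+n_y^2)-2\beta n_z^2\big\rangle=-2Au .
\end{equation}
The parameter $\beta$ cancels, and the two nodes give
\begin{equation}\label{ncres}
\sigma^{\rm nc}=A\,\sigma_0 .
\end{equation}

\subsection{B. Intrinsic, side jump and skew scattering contributions}

The boost mixes the three mechanisms, so we separate them in the original frame. Write Eq.~(\ref{nc}) for two nodes as $\sigma_0(\mathbf d,\mathbf d)$, where the bracket is a bilinear form, and split $\mathbf d=\mathbf e+\mathbf d'$. In the classification of Refs.~\cite{Sinitsyn,ZWC}, the terms of order $0$, $1$ and $2$ in $\mathbf d'$ are the intrinsic, side jump and skew scattering contributions.

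Direct integration over the tilted Fermi surface gives $(\mathbf e,\mathbf e)=1/3$. The two frames coincide at $u=0$, so Eq.~(\ref{dsol}) shows that $\mathbf d'=\mathbf e/2+\mathbf r$, with the transverse part of $\mathbf r$ of order $u$. Put $r=(\mathbf e,\mathbf r)+(\mathbf r,\mathbf e)$. The three terms are then $1/3$, $1/3+r$ and $1/12+r/2$. Their sum does not depend on the frame and equals $A$. This fixes $r$, and
\begin{equation}\label{three}
\sigma^{\rm int,I}=\frac{\sigma_0}3,\qquad
\sigma^{\rm sj}=\frac{4A-1}6\,\sigma_0,\qquad
\sigma^{\rm sk}=\frac{2A-1}6\,\sigma_0 .
\end{equation}
White noise has $A=3/2$. This gives $1/3$, $5/6$ and $1/3$, the values of Ref.~\cite{ZWC}.

\subsection{C. Crossed diagrams}

We return to $H'$. Let $\mathcal J^\mu=2\pi\delta(1-k)P\ell_\mu$, and let $W_{ij}$ be the correlator at $\bk_i-\bk_j$. The crossed diagrams are~\cite{Ado17}
\begin{align}
\sigma^X_{\mu\nu}&=\frac{e^2}{2\pi}\int W_{13}W_{32}
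\Tr[\mathcal J^\mu_1UG^R_3U\mathcal J^\nu_2UG^A_4U],
&&\bk_4=\bk_1+\bk_2-\bk_3,\\
\sigma^\Psi_{\mu\nu}&=\frac{e^2}{2\pi}\int W_{12}W_{13}
\Tr[\mathcal J^\mu_1UG^R_3UG^R_4U\mathcal J^\nu_2U]+{\rm c.c.},
&&\bk_4=\bk_3+\bk_2-\bk_1 .\label{psi}
\end{align}
The integrals run over $\bk_1,\bk_2,\bk_3$ with measure $d^3k/(2\pi)^3$ each. The inner propagators are free, $G_i=(1+\bs\cdot\bk_i)/D_i$ with $D_i=1-k_i^2\pm i0$.

Exchange $\bk_1\leftrightarrow\bk_2$, and in $\Psi$ also $\bk_3\leftrightarrow\bk_4$. This conjugates the trace of the numerators and leaves the other factors unchanged. The antisymmetric part is therefore obtained from minus the imaginary part of this trace, multiplied by $\im(D_3D_4)^{-1}$. The last factor puts either $\bk_3$ or $\bk_4$ on the Fermi surface, through $(1+\bs\cdot\bk)\delta(1-k^2)=P\delta(1-k)$. The other denominator becomes a principal value.

Every term then contains the same function of three directions,
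\begin{equation}\label{F}
F_{abc}=W_{ab}W_{bc}\,
\frac{\im\Tr[P_aUP_bUP_cU(1+\bs\cdot\mathbf p)U]}{1-p^2},
\qquad\mathbf p=\bn_a+\bn_c-\bn_b .
\end{equation}
The labels $(a,b,c)$ are $(1,3,2)$ and $(2,4,1)$ in $X$, and $(2,1,3)$ and $(4,2,1)$ in $\Psi$. Collecting these terms, we get
\begin{equation}\label{cyc}
\sigma^X_{xy}=-2\pi^2e^2N_F^3\big\langle F_{abc}(\bl_c\times\bl_a)_z\big\rangle,\qquad
\sigma^\Psi_{xy}=-2\pi^2e^2N_F^3\big\langle F_{abc}(\bl_a\times\bl_b+\bl_b\times\bl_c)_z\big\rangle .
\end{equation}
The sum is unchanged when a constant vector is added to $\bl$, as particle conservation requires.

The trace and the angular averages are evaluated in Appendix A. For two nodes they give $\sigma^X+\sigma^\Psi=-C\sigma_0$, where
\begin{equation}\label{C}
C=\frac1{12Z^2}\iint_{x+y>1}dx\,dy\;W(x)W(y)\,
\frac{\sqrt{xy}\,(2-x-y)}{\sqrt{x+y-1}},
\qquad 0\le x,y\le1 .
\end{equation}

\subsection{D. Total Hall conductivity and its dependence on the range}

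Adding the Fermi sea term, we obtain our first main result,
\begin{equation}\label{main1}
\boxed{\;\sigma_H=\frac{e^2\epsilon_Fu}{\pi^2v^2}\Big(A-C-\frac16\Big)\;}
\end{equation}
with $A$ and $C$ given by Eqs.~(\ref{ZA}) and (\ref{C}).

The kernel in Eq.~(\ref{C}) is nonnegative, so the crossed diagrams oppose the noncrossing ones for every correlator. They need two momentum transfers with $q^2+q'^2>4k_F^2$. Their sum vanishes identically if the disorder scatters only through angles below $90^\circ$.

{\it The two limits.} For constant $W$ we have $A=3/2$, and Appendix B gives
\begin{equation}\label{white}
C=C_0\equiv\frac2{35}(17+16\ln2)\approx1.605,\qquad
\frac{\sigma_H}{\sigma_0}=\frac{38-96\ln2}{105}\approx-0.272 .
\end{equation}
If $W$ is concentrated at $x\ll1$, then $A=1/2$, $C=0$ and $\sigma_H=\sigma_0/3$. The sign of $\sigma_H$ thus reverses along any continuous path from white noise to smooth disorder. The noncrossing approximation misses this, since $A-1/6\ge1/3$ for every $W$.

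{\it Bounds.} Every correlator that is nonincreasing on $0\le q\le2k_F$ satisfies
\begin{equation}\label{bound}
\frac{38-96\ln2}{105}\le\frac{\sigma_H}{\sigma_0}\le\frac43 .
\end{equation}
The proof is in Appendix B. The lower bound is sharp, because white noise attains it. We do not claim that the upper bound is sharp.

Monotonicity is essential. For $W$ peaked narrowly at $x_0\in(1/2,1)$,
\begin{equation}
A-C=\frac1{2(1-x_0)}\Big[1-\frac1{3x_0\sqrt{2x_0-1}}\Big].
\end{equation}
This takes every real value as $x_0$ varies.

{\it Mixed disorder.} Let smooth disorder and white noise coexist, with the latter supplying a fraction $f$ of the transport rate. Then $A=1/2+f$. The crossed diagrams with one line of each kind remain finite however smooth the first component is. They equal $2f(1-f)$, by the value $m_1(0)=2$ in Eq.~(\ref{m1}). Hence
\begin{equation}\label{mix}
\sigma_H/\sigma_0=\tfrac13-f+(2-C_0)f^2,
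\end{equation}
which changes sign at $f\approx0.39$. The noncrossing approximation gives $\frac13+f$, so even its initial slope has the wrong sign.

{\it Screened Coulomb disorder.} Take $W=(x+\eta)^{-2}$ with $\eta=\kappa^2/4k_F^2\ll1$, where $\kappa$ is the inverse screening length. Put $\Lambda=\ln(1/\eta)$. Up to $O(\eta\Lambda)$, we have $Z=\Lambda-2$ and $\int xW\,dx=\Lambda-1$.

In Eq.~(\ref{C}), symmetry allows us to replace $2-x-y$ by $2(1-x)$. We then replace $W(y)$ by $y^{-2}$, with a relative error of at most $\min\{1,2\eta/(1-x)\}$, and use
\begin{equation}
\int_{1-x}^1\frac{dy}{y^{3/2}\sqrt{x+y-1}}=\frac{2\sqrt x}{1-x}.
\end{equation}
The double integral equals $4(\Lambda-1)+O(\eta\Lambda)$, and
\begin{equation}\label{coulG}
\frac{\sigma_H}{\sigma_0}=\frac13+\frac{\Lambda-4}{6(\Lambda-2)^2}+O(\eta).
\end{equation}
The sign is opposite to that for white noise. The crossed diagrams decay only as $1/3\Lambda$, and they cancel two thirds of the leading logarithmic correction from the ladder.

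\subsection{E. Comparison with the earlier white-noise calculation}

For white noise, Appendices A and B give
\begin{equation}\label{XPsi}
\sigma^X=-\frac34\,\sigma_0,\qquad
\sigma^\Psi=-\frac{31+128\ln2}{140}\,\sigma_0\approx-0.855\,\sigma_0 .
\end{equation}
The first value agrees with Zhang and Chen~\cite{ZC}. They conclude that the crossed diagrams cancel most of the noncrossing total $4\sigma_0/3$, whereas we find that they exceed it. The difference must lie in $\Psi$.

In Appendix C we recompute $\Psi$ in the original frame, without the boost, and recover Eq.~(\ref{XPsi}). The imaginary part of the trace there has two terms. One of them is lost if $\Tr[\sigma_\mu\sigma_\nu G_3G_4]$ is antisymmetrized in its Pauli indices at fixed inner momenta. As we read it, this is the procedure in the arXiv version of Ref.~\cite{ZC}. Dropping that term leaves $\sigma_H\approx+0.06\,\sigma_0$, which would explain the incomplete cancellation found there.

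\section{IV. Anomalous Hall resistivity from dilute impurities of arbitrary strength}

\subsection{A. General formalism}

We now take randomly placed impurities of density $n_{\rm imp}$. Each has a spherical potential $V(r)$ that decays exponentially. It may be bounded or have a subcritical Coulomb singularity.

The leading conductivity is of order $1/n_{\rm imp}$. It follows from the Boltzmann equation with the exact cross section of one impurity~\cite{LK}. Let $S$ be the on-shell scattering matrix for $H'$, acting on states $|\bn\rangle$ normalized to a delta function on the sphere. Then $\sigma_{\mu\nu}=e^2N_F\langle n_\mu\mathcal L^{-1}n_\nu\rangle$, with
\begin{equation}
\mathcal L\varphi(\bn)=(2\pi)^2n_{\rm imp}\int d\Omega'
\Big[|\langle\bn'|S-1|\bn\rangle|^2\varphi(\bn)-|\langle\bn|S-1|\bn'\rangle|^2\varphi(\bn')\Big].
\end{equation}
Regard $n_\mu$ as commuting multiplication operators. Unitarity of $S$ gives
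\begin{equation}\label{M}
\langle n_\mu\mathcal Ln_\nu\rangle=\pi n_{\rm imp}M_{\mu\nu},\qquad
M_{\mu\nu}=\Tr\big[n_\mu(n_\nu-Sn_\nu S^\dagger)\big].
\end{equation}

At $u=0$ the on-shell states form one multiplet for each total angular momentum $j=\frac12,\frac32,\dots$, on which $S=S_0=e^{2i\delta_j}$. These phase shifts have been studied for spherical wells and barriers~\cite{NHS,Holder,Lu}. The operator $\bn$ has blocks $\bn_{jj'}$ with $|j-j'|\le1$. We define
\begin{equation}\label{tj}
\Delta_j=\delta_{j+1}-\delta_j,\qquad
t_j=\Tr[\bn_{j,j+1}\cdot\bn_{j+1,j}]=\frac{(2j+1)(2j+3)}{4(j+1)},
\end{equation}
where the value of $t_j$ is derived in Appendix D. Summing the diagonal of Eq.~(\ref{M}) gives the usual transport rate,
\begin{equation}\label{tau}
1/\tau=4\pi n_{\rm imp}\sum_jt_j\sin^2\Delta_j .
\end{equation}

To first order in $u$, $S=S_0^{1/2}(1+iK)S_0^{1/2}$. Here $K$ is $2\pi$ times the matrix of $V\bu\cdot\bs$ between energy-normalized standing waves. With $\bn^\pm=S_0^{\pm1/2}\bn S_0^{\mp1/2}$, Eq.~(\ref{M}) gives $\delta M_{\mu\nu}=i\Tr K[n^-_\mu,n^+_\nu]$. Therefore
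\begin{equation}\label{dM}
\delta M_{xy}-\delta M_{yx}=i\Tr[KO_z],\qquad
\mathbf O=\bn^-\times\bn^++\bn^+\times\bn^- .
\end{equation}
The symmetric part of $\delta M$ vanishes, since no symmetric tensor is linear in $\bu$. Two facts now allow us to evaluate Eq.~(\ref{dM}) for any potential.

{\it The operator $\mathbf O$ is diagonal in $j$.} Its blocks are
\begin{equation}
\mathbf O_{jj''}=2\sum_{j'}\cos(\delta_j+\delta_{j''}-2\delta_{j'})\;\bn_{jj'}\times\bn_{j'j''}.
\end{equation}
If $j''=j+1$, both allowed values of $j'$ give the same factor $\cos\Delta_j$. If $j''=j+2$, only one $j'$ is allowed. In both cases the block is a multiple of $(\bn\times\bn)_{jj''}=0$. The blocks with $j''<j$ vanish for the same reason. Subtracting $2(\bn\times\bn)_{jj}=0$ from the diagonal block leaves
\begin{equation}\label{Ojj}
\mathbf O_{jj}=-4\sum_{j'=j\pm1}\sin^2(\delta_j-\delta_{j'})\;\bn_{jj'}\times\bn_{j'j}.
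\end{equation}

{\it The diagonal blocks of $K$ are derivatives of the phase shifts.} Put $\lambda=j+\frac12$. A standing wave has components with orbital momenta $\lambda-1$ and $\lambda$. Their real radial functions $f_1/r$ and $f_2/r$ obey
\begin{equation}
f_1'=\frac\lambda rf_1-(1-V)f_2,\qquad
f_2'=-\frac\lambda rf_2+(1-V)f_1 .
\end{equation}
For $\varrho=f_1^2+f_2^2$ these equations imply
\begin{equation}
(r\varrho)'=\varrho+2\lambda(f_1^2-f_2^2).
\end{equation}
The operator $\bs\cdot\bJ$ equals $\frac12\pm\lambda$ on the two components. Its matrix element with $V$ is thus
\begin{equation}
\int dr\,V\Big[\frac\varrho2+\lambda(f_1^2-f_2^2)\Big]
=\frac12\int dr\,V(r\varrho)'=\frac12\int dr\,(-rV')\varrho .
\end{equation}
Now $-rV'$ is the change of $V(r/s)$ with $s$ at $s=1$. A change $\delta V$ of the potential shifts the phase by $-\pi\int dr\,\delta V\varrho$. The projection theorem for vector operators therefore gives
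\begin{equation}\label{Kjj}
K_{jj}=-\frac{\bu\cdot\bJ}{j(j+1)}\,\dot\delta_j,\qquad
\dot\delta_j\equiv\frac{d}{ds}\,\delta_j[V(r/s)]\Big|_{s=1}.
\end{equation}
The dot denotes the derivative under a dilation of the impurity, at fixed depth and energy.

Inserting Eqs.~(\ref{Ojj}) and (\ref{Kjj}) into Eq.~(\ref{dM}), we obtain in Appendix D
\begin{equation}\label{dMres}
\delta M_{xy}=-\frac{2u}3\sum_j\frac{t_j}{j+1}\,\dot\Delta_j\sin^2\Delta_j .
\end{equation}
One node has $\sigma_{xx}=e^2N_F\tau/3$ and $\sigma_{xy}=-e^2N_F\tau^2\pi n_{\rm imp}\delta M_{xy}$. With $\rho_{yx}=\sigma_{xy}/\sigma_{xx}^2$, the resistivities of the two-node metal are
\begin{equation}\label{main2}
\boxed{\;
\rho_{xx}=\rho_0\sum_jt_j\sin^2\Delta_j,\qquad
\rho_{yx}=\rho_0\,\frac uv\sum_j\frac{t_j}{2j+2}\,\dot\Delta_j\sin^2\Delta_j,\qquad
\rho_0=\frac{12\pi^3n_{\rm imp}}{e^2k_F^4}\;}
\end{equation}
The expression for $\rho_{yx}$ is our second main result. Both resistivities are additive over impurity species. For a single species, the Hall angle $\rho_{yx}/\rho_{xx}$ is $u/v$ times the average of $\dot\Delta_j/(2j+2)$, weighted by the share of each channel in the transport rate.

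\subsection{B. Small impurities}

If only $\delta\equiv\delta_{1/2}$ is appreciable, Eq.~(\ref{main2}) reduces to
\begin{equation}
\frac{\rho_{yx}}{\rho_{xx}}=-\frac u{3v}\,\dot\delta .
\end{equation}
The phase shift of a strong small impurity thus does not by itself determine the Hall angle. One also needs its dependence on the size.

In the Born limit, $\delta=-V_0k_F^2/4\pi v$ with $V_0=\int d^3r\,V$, and $\dot\delta=3\delta$. This gives $\sigma_{xy}=e^2\epsilon_F^2u/(4\pi^2v^2n_{\rm imp}V_0)$, in agreement with Refs.~\cite{Papaj,ZWC}.

At arbitrary strength, Eq.~(\ref{Kjj}) splits the phase into $\delta_\pm=\delta\mp u\dot\delta/3$. The two-phase formula of Ref.~\cite{Messica} is
$\rho_{yx}=n_{\rm imp}\sin\delta_+\sin\delta_-\sin(\delta_+-\delta_-)/(\pi e^2\nu_+\nu_-)$.
Applied to each node separately, with $\nu_\pm=N_F/2$, it reproduces the $j=\frac12$ term of Eq.~(\ref{main2}).

\subsection{C. Coulomb impurities}

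Take $V=-\alpha v\,e^{-\kappa r}/r$ with $|\alpha|<1$ and $\kappa\ll k_F$. As $\kappa\to0$, the phase shifts approach the massless Mott phases~\cite{Mott,YRW}, up to a term independent of $j$:
\begin{equation}\label{mott}
e^{2i\delta_j}=\lambda\,\frac{\Gamma(\gamma_j-i\alpha)}{\Gamma(\gamma_j+1+i\alpha)}\,
e^{i\pi(\lambda-\gamma_j)},\qquad
\gamma_j=\sqrt{\lambda^2-\alpha^2},\qquad\lambda=j+\tfrac12 .
\end{equation}
A dilation of the Coulomb potential rescales its charge, so $\dot\Delta_j=\alpha\,\partial_\alpha\Delta_j$.

At large $j$ the screened phases have the eikonal form $\alpha K_0(\kappa\lambda/k_F)$, with $K_0$ the modified Bessel function. Both $\Delta_j$ and $\dot\Delta_j$ are then $O(1/\lambda)$, uniformly in $\kappa$. The terms of the Hall sum are $O(\lambda^{-3})$, so the screening can be removed term by term:
\begin{equation}\label{coulD}
\rho_{yx}=\rho_0\,\frac uv\,h(\alpha),\qquad
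h(\alpha)=\sum_j\frac{t_j}{2j+2}\,\sin^2\Delta_j\;\alpha\,\partial_\alpha\Delta_j .
\end{equation}
Equations~(\ref{mott}) and (\ref{coulD}) give the Hall resistivity to all orders in the charge. It is independent of the screening length, while $\rho_{xx}\simeq\rho_0\alpha^2\ln(k_F/\kappa)$.

For small $\alpha$, Eq.~(\ref{mott}) gives $\Delta_j=-(\alpha/t_j)[1+\pi\alpha/(4\lambda+2)+O(\alpha^2)]$. We use $\sum_\lambda(2\lambda+1)/[\lambda(\lambda+1)]^2=1$ and $\sum_\lambda1/[\lambda(\lambda+1)]^2=\pi^2/3-3$, and find
\begin{equation}\label{hexp}
h(\alpha)=-\frac{\alpha^3}4\Big[1+2\pi\Big(\frac{\pi^2}3-3\Big)\alpha+O(\alpha^2)\Big].
\end{equation}
The correction, about $1.82\alpha$, is already large at moderate coupling. It also survives for equal numbers of donors and acceptors, where the cubic term cancels. Appendix D checks the cubic term without partial waves.

\section{V. Discussion}

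Equations~(\ref{main1}) and (\ref{main2}) describe different limits. The first applies when many weak impurities overlap and the higher cumulants of the potential are negligible. The second is the leading term at low impurity density. We have not computed the corrections of order $n_{\rm imp}^0$ for strong impurities, which include repeated scattering between pairs.

Both results are of first order in $u/v$, like the crossed diagrams of Ref.~\cite{ZC}. At large tilt, the noncrossing white-noise result of Ref.~\cite{ZWC} contains information that ours does not. Near a narrow resonance $\dot\delta_j$ is large, and Eq.~(\ref{main2}) requires $|u\dot\delta_j/v|\ll1$. We have also assumed isotropic disorder and neglected internode scattering. The latter is natural when the range of the potential exceeds the inverse separation of the nodes.

Within these limits, white noise is a poor guide to the AHE of a Weyl metal. By Eq.~(\ref{bound}) it is an extreme case among decreasing correlators, and Coulomb disorder gives the opposite sign. Equation~(\ref{mix}) suggests a test. Adding weak short-range disorder to a sample dominated by smooth disorder should lower $\sigma_H/\sigma_0$ through zero, provided that skew scattering from single impurities stays small. The constant due to the node separation can be eliminated by measuring the anomalous Nernst effect, as proposed in Ref.~\cite{ZC}.

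\section{VI. Summary}

We obtained the AHE of a weakly tilted Weyl metal without assuming pointlike disorder. For Gaussian disorder, the Hall conductivity including the crossed diagrams is an explicit functional of the correlator. It changes sign with the range, and among decreasing correlators it is smallest for white noise. For dilute spherical impurities of any strength, the Hall resistivity follows from the phase shifts of the untilted cone. For Coulomb centers this yields a convergent series that is exact in the charge.

\section{Appendix}

\subsection{A. Calculation of the crossed diagrams}

Define $\bq_1=\bn_a-\bn_b$, $\bq_2=\bn_c-\bn_b$ and
\begin{equation}
T=\bn_a\cdot(\bn_b\times\bn_c),\qquad
\bN=\bn_a\times\bn_b+\bn_b\times\bn_c+\bn_c\times\bn_a=\bq_2\times\bq_1 .
\end{equation}
Then $\bN\cdot\bn_a=\bN\cdot\bn_b=\bN\cdot\bn_c=T$. The denominator of Eq.~(\ref{F}) is $1-p^2=-2\bq_1\cdot\bq_2$.

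For Hermitian matrices $\hat a=a_0+\mathbf a\cdot\bs$, and so on,
\begin{equation}\label{four}
\tfrac12\im\Tr[\hat a\hat b\hat c\hat d]=
d_0\,\mathbf a\cdot(\mathbf b\times\mathbf c)+c_0\,\mathbf a\cdot(\mathbf b\times\mathbf d)
+b_0\,\mathbf a\cdot(\mathbf c\times\mathbf d)+a_0\,\mathbf b\cdot(\mathbf c\times\mathbf d).
\end{equation}
At $u=0$ the imaginary part of the trace in Eq.~(\ref{F}) is therefore $T$. There are two first-order corrections.

The change of $UP_bU$ is $-\bu\cdot(\bs+\bn_b)$. It contributes $-\frac12\bu\cdot(\bN+2\bn_c\times\bn_a+T\bn_b)$.

The change of $U(1+\bs\cdot\mathbf p)U$ is $-2\bu\cdot(\bs+\mathbf p)$. It contributes $-\frac12\bu\cdot(\bN-2\bn_c\times\bn_a+T\mathbf p)$.

Together,
\begin{equation}
F_{abc}=-W_{ab}W_{bc}\,\frac{T-\bu\cdot\mathbf f}{2\,\bq_1\cdot\bq_2},\qquad
\mathbf f=\bN+\frac T2(\bn_a+\bn_c).
\end{equation}

Each term of Eq.~(\ref{cyc}) contains $\bl$ at only two of the three directions. Reflecting the third direction in the plane of these two reverses $T$ and preserves all scalar products. The term $T$ thus drops out for any $\bl$, and in the rest we may set $\bl=\tau\bn$.

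An average over rigid rotations replaces $(\bu\cdot\mathbf f)N_z$ by $\frac u3\mathbf f\cdot\bN=\frac u3(N^2+T^2)$. Using $\tau=1/(4\pi N_FZ)$ and doubling, we get
\begin{equation}\label{Cavg}
C=\frac1{48Z^2}\Big\langle W_{ab}W_{bc}\,\frac{N^2+T^2}{\bq_1\cdot\bq_2}\Big\rangle .
\end{equation}

Take $\bn_b$ as the polar axis. Then $x=q_1^2/4$ and $y=q_2^2/4$ are uniform on $[0,1]$. If $\phi$ is the relative azimuth of $\bn_a$ and $\bn_c$,
\begin{equation}
\zeta\equiv\bq_1\cdot\bq_2=4xy+4\sqrt{xy(1-x)(1-y)}\cos\phi .
\end{equation}
We have $N^2=16xy-\zeta^2$. The Gram determinant of $\bn_b,\bq_1,\bq_2$ gives $T^2=16xy(1-x-y)+8xy\zeta-\zeta^2$. Hence
\begin{equation}
\frac{N^2+T^2}\zeta=\frac{16xy(2-x-y)}\zeta+2(4xy-\zeta).
\end{equation}
The last term averages to zero over $\phi$. The principal value average of $1/\zeta$ is $1/[4\sqrt{xy(x+y-1)}]$ for $x+y>1$, and zero for $x+y<1$. This proves Eq.~(\ref{C}).

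For the $X$ diagram alone, $\mathbf f\cdot\bN$ is replaced by
$\mathbf f\cdot(\bn_c\times\bn_a)=\bN\cdot(\bn_c\times\bn_a)=\zeta\,(1-\bn_a\cdot\bn_c)$.
The denominator cancels, and white noise, with $W=1$ and $Z=1/6$, gives $\sigma^X=-\sigma_0/48Z^2=-3\sigma_0/4$.

\subsection{B. The white-noise value and the bounds}

For $x>1-Y$ define
\begin{equation}
m_Y(x)=\int_{1-x}^Ydy\,\sqrt{\frac yx}\;\frac{2-x-y}{\sqrt{x+y-1}} ,
\end{equation}
and set $m_Y(x)=0$ otherwise. For $Y=1$ the integral is elementary:
\begin{equation}\label{m1}
m_1(x)=\frac{3-x}4+\frac{(1-x)(5-x)}4\,\frac{\artanh\sqrt x}{\sqrt x}
=2-\frac{4x}3-\sum_{n\ge3}\frac{4(n-2)\,x^n}{(2n+1)(2n-1)(2n-3)} .
\end{equation}
The series shows that $m_1$ is concave. For white noise $C_0=3\int_0^1x\,m_1\,dx$. Equation~(\ref{white}) follows from
\begin{equation}\label{art}
\int_0^1ds\,s^{2n}\artanh s=\frac1{2n+1}\Big(\ln2+\sum_{i=1}^n\frac1{2i}\Big).
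\end{equation}

A nonincreasing $W$ is a superposition, with nonnegative weights, of the steps $\theta(X-x)$ with $0<X\le1$. For one step $A=3/(6-4X)\le3/2$. Since $A$ is a ratio of positive linear functionals, $A\le3/2$ for the superposition too. Together with $C\ge0$, this gives the upper bound in Eq.~(\ref{bound}).

For the lower bound, put $b_0=C_0-3/2>0$. We must show that $A-C+b_0\ge0$. We have $Z^2(A-C+b_0)=\iint W(x)W(y)\,\omega(x,y)\,dx\,dy$, with the symmetric kernel
\begin{equation}
\omega=\frac{xy(2-x-y)}4+b_0\,xy(1-x)(1-y)
-\frac{\sqrt{xy}\,(2-x-y)}{12\sqrt{x+y-1}}\,\theta(x+y-1).
\end{equation}
It suffices to show that $\Phi(X,Y)=\int_0^Xdx\int_0^Ydy\,\omega$ is nonnegative on the unit square. By the choice of $b_0$, $\Phi(1,1)=0$.

Fix $Y>0$ and write $\partial_X\Phi=X\psi(X)$. Then $\psi=L-m_Y/12$, where $L$ is linear in $X$ and positive on $[0,1]$. The function $\psi$ has three properties.

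(i) It is positive for $X\le1-Y$, where $m_Y=0$.

(ii) It is convex for $X>1-Y$. Indeed, in this range
\begin{equation}
m_Y(X)=m_1(X)-\int_Y^1dy\,\sqrt y\;(2-X-y)\,X^{-1/2}(X+y-1)^{-1/2}.
\end{equation}
The integrand is a product of nonnegative, decreasing, convex functions of $X$, so it is convex. Hence $m_Y$ is concave.

(iii) At the endpoint, $\psi(1)=\int_0^Ydy\,(1-y)(3y-1)/12=-Y(1-Y)^2/12\le0$.

These properties show that the set where $\psi\le0$ is an interval ending at $X=1$. As a function of $X$, $\Phi$ therefore rises from $\Phi(0,Y)=0$ and then falls. Thus
\begin{equation}
\Phi(X,Y)\ge\min\{0,\Phi(1,Y)\}.
\end{equation}
The same inequality and symmetry give $\Phi(1,Y)=\Phi(Y,1)\ge\min\{0,\Phi(1,1)\}=0$. Hence $\Phi\ge0$, which proves the lower bound.

\subsection{C. The $\Psi$ diagram for white noise in the original frame}

We evaluate Eq.~(\ref{psi}) with $U=1$ and the tilted propagators
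$G_i=(\varepsilon_i+\bs\cdot\bk_i)/D_i$, where $\varepsilon_i=1-\bu\cdot\bk_i$ and $D_i=\varepsilon_i^2-k_i^2+i0$.

Put $\mathbf m=\bn_2\times\bn_1$ and $\mathbf k_0=(\bk_3+\bk_4)/2$. By Eq.~(\ref{four}), the imaginary part of the trace of the numerators is $I_1+I_2$, with
\begin{equation}
I_1=\tfrac12(\varepsilon_3+\varepsilon_4)\,\mathbf m\cdot\bk_0,\qquad
I_2=\tfrac12(\bn_1+\bn_2)\cdot(\bk_3\times\bk_4)=\tfrac12(k_1+k_2)\,\mathbf m\cdot\bk_0 .
\end{equation}
The term $I_2$ comes from the components of $\Tr[\sigma_\mu\sigma_\nu G_3G_4]$ in which one Pauli matrix is the identity. These are symmetric in $\mu\nu$. They nevertheless contribute to the Hall response, because the part in question is odd under $\bk_3\leftrightarrow\bk_4$.

To first order, $D_i=1-(\bk_i+\bu)^2+i0$. Let $\bk'=\bk_0+\bu$. The denominators are invariant under rotations of $\bk'$ about $\bk_1-\bk_2$, and $\mathbf m$ is perpendicular to this axis. Averaging over these rotations gives
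\begin{equation}
I_1\to-(\mathbf m\cdot\bu)\big(1+k_\perp'^2/2\big),\qquad I_2\to-\mathbf m\cdot\bu .
\end{equation}
Both are already of first order, so all other factors can be taken at $u=0$. With $|\bk_1-\bk_2|=2s$ and $a(s)=\artanh s$,
\begin{equation}
\int d^3k'\,\im\frac1{D_3D_4}=\frac{\pi^2a}s,\qquad
\int d^3k'\,\frac{k_\perp'^2}2\,\im\frac1{D_3D_4}=\frac{\pi^2[(1-s^2)a+s]}{2s}.
\end{equation}
For white noise $2\pi N_FW\tau=3$. The factor $(\bn_1\times\bn_2)_z\,\mathbf m\cdot\bu$ averages to $-\frac43us^2(1-s^2)$, and the measure is $2s\,ds$. For two nodes,
\begin{equation}
\frac{\sigma^\Psi}{\sigma_0}=-3\int_0^1ds\,s^2(1-s^2)\Big[2a+\frac{(1-s^2)a+s}2\Big]
=-\frac{31+128\ln2}{140},
\end{equation}
by Eq.~(\ref{art}). This equals $-(C_0-3/4)$ and confirms Eq.~(\ref{XPsi}). Omitting $I_2$ would replace $2a$ by $a$ and give $-6(1+3\ln2)/35\approx-0.53$.

\subsection{D. Angular momentum sums and a check in the Born limit}

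The helicity is $\bJ\cdot\bn=1/2$, so $\bn_{jj}=\bJ/[2j(j+1)]$. Taking the trace of $\bn^2=1$ over one multiplet gives
\begin{equation}
t_{j-1}+t_j+\frac{2j+1}{4j(j+1)}=2j+1,\qquad t_{-1/2}=0 .
\end{equation}
The solution is Eq.~(\ref{tj}).

For any vector operator, $\bJ\times\bn=\frac i2[J^2,\bn]+i\bn$. Therefore
\begin{equation}
\Tr[\bJ\cdot(\bn_{j,j+1}\times\bn_{j+1,j})]=-ij\,t_j,\qquad
\Tr[\bJ\cdot(\bn_{j+1,j}\times\bn_{j,j+1})]=i(j+2)\,t_j .
\end{equation}
By isotropy, $\Tr[J_zO_z]=\frac13\Tr[\bJ\cdot\mathbf O]$ in each multiplet. Equations~(\ref{dM}), (\ref{Ojj}) and (\ref{Kjj}) then give
\begin{equation}
\delta M_{xy}-\delta M_{yx}=-\frac{4u}3\sum_jt_j\sin^2\Delta_j
\Big[\frac{(j+2)\,\dot\delta_{j+1}}{(j+1)(j+2)}-\frac{j\,\dot\delta_j}{j(j+1)}\Big].
\end{equation}
Since $\delta M$ is antisymmetric, this is Eq.~(\ref{dMres}).

Finally we check the leading term of Eq.~(\ref{hexp}) with plane waves. In the third Born order, the antisymmetric rate is proportional to
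$\im\Tr[P_aUP_bUP_cU]=(T-\bu\cdot\bN)/4$
times three Fourier components of $V$. As in Appendix A, $T$ drops out, so $\rho_{yx}\propto\langle N^2V_{ab}V_{bc}V_{ca}\rangle$. The known result for a point impurity~\cite{Papaj,ZWC}, together with $\langle N^2\rangle=2$, fixes the constant:
\begin{equation}
\rho_{yx}=\frac{2\rho_0u}{3(4\pi)^3}\,\langle N^2V_{ab}V_{bc}V_{ca}\rangle .
\end{equation}
For $V=-4\pi\alpha/q^2$ we use $N^2/(q_{ab}q_{bc}q_{ca})^2=1/4\mathcal R^2$, where $\mathcal R$ is the circumradius of the triangle $\bn_a\bn_b\bn_c$. The distance $z$ of its plane from the origin has density $\frac32(1-z^2)$ on $[0,1]$~\cite{Miles}, and $\mathcal R^2=1-z^2$. Thus $\langle1/4\mathcal R^2\rangle=3/8$ and $h=-\alpha^3/4$, in agreement with Eq.~(\ref{hexp}).

\end{document}
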